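\documentclass[12pt,reqno]{amsart}

\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QG}{\mathbb{G}}
\newcommand{\tp}{\boxtimes}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\id}{{\rm id}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\wC}{\widetilde{C}}
\newcommand{\CG}{\Phi^{\alpha\to\beta}}

\begin{document}

\title{Covariant quantum channels from one Haar integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Youn showed that, under a multiplicity-free condition, the extremal covariant channels between two irreducible representations of a compact quantum group are the Clebsch-Gordan maps, and they computed the Choi-Jamio{\l}kowski matrices of these maps. We give a short proof of both results for every compact quantum group, of Kac type or not. The proof evaluates the Haar integral of a product of three factors in two ways. Grouping the last two factors gives the Clebsch-Gordan map. Grouping the first two gives the expected projection, with the correct constant.
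\end{abstract}

\maketitle

\section{Introduction}

Symmetry is one of the few tools that make a family of quantum channels explicitly computable. When a compact group acts on the input and the output of a channel, the Choi-Jamio{\l}kowski map (shortly, CJ-map) turns covariance of the channel into invariance of a bipartite operator. If the relevant tensor product representation is multiplicity-free, the invariant states form a simplex whose vertices are normalized projections \cite{VW01}. The problem is then to recognize the channels behind these projections.

For $SU(2)$ this was done by Al Nuwairan \cite{AN14} through explicit Clebsch-Gordan coefficients. Each vertex embeds the input into a tensor product of two irreducible representations and traces out one factor. Finite groups were studied in \cite{MSD17} with characters and Schur orthogonality, and free orthogonal quantum groups in \cite{BCLY20} with Temperley-Lieb diagrams. Lee and Youn \cite[Theorems 4.5 and 4.6]{LY20} settled the problem for an arbitrary compact quantum group $\QG$. Given irreducible representations $\alpha,\beta$ with $\overline{\alpha}\tp\beta$ multiplicity-free, they proved that the projection onto a component $\overline{\gamma}$ corresponds to the {\em Clebsch-Gordan map} (shortly, CG-map) of the inclusion $\alpha\subseteq\beta\tp\gamma$. They deduced that the normalized CG-maps are exactly the extremal covariant channels. Later, Verdon \cite{V22} proved covariant Stinespring and Choi theorems in the much wider setting of rigid $C^*$-2-categories. More recent treatments for classical groups are \cite[Appendix A]{ARS24} and, for $SU(d)$ with multiplicities, \cite{MT25}.

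Our aim is a simpler proof of the theorem of Lee and Youn at full strength. The difficulty is that the CG-map and the projection come from two different tensor products, $\beta\tp\gamma$ and $\overline{\alpha}\tp\beta$. We observe that both are given by the same integral. For a compact group this is
\begin{equation}\label{eq-intro}
    \int_G \overline{u^\alpha(g)}\otimes u^\beta(g)\,\chi_\gamma(g)\,dg,
\end{equation}
where $\chi_\gamma$ is the character of $\gamma$. If we group the first two factors, then \eqref{eq-intro} is the character formula for the projection onto $\overline{\gamma}$, divided by $\dim\gamma$. If we group the last two, we find a partial trace of $u^\beta\otimes u^\gamma$. Integration against $\overline{u^\alpha}$ selects the copy of $\alpha$ in this product, so \eqref{eq-intro} is the CJ-matrix of the CG-map, divided by $\dim\alpha$. The three factors never change their order. For this reason the argument works for any compact quantum group, once $\chi_\gamma$ is replaced by the quantum character.

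The ingredients are classical. Integrals of three matrix coefficients, and their relation to Clebsch-Gordan coefficients and their symmetries, go back to Wigner \cite{Wi59}. The orthogonality relations for quantum groups are due to Woronowicz \cite{Wo87}. The plan of passing through invariant CJ-matrices is that of \cite{LY20}. Our contribution is the use of the integral to replace the central part of that proof. A comparison with the earlier arguments is given in Remark \ref{rem-compare}.

Section 2 lists the textbook facts that we use, and Section 3 translates covariance into invariance. Section 4 contains the integral formula and the classification, which completes the proof. The remaining two sections illustrate the formula. In Section 5 it yields the adjoints of CG-maps in the Kac case, and in Section 6 we compute two CG-maps without finding any intertwiner. Results of \cite{LY20} are numbered as in the arXiv version, and none of them is assumed.

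\section{Preliminaries}

\subsection{Representations of compact quantum groups}

Let $\QG=(C(\QG),\Delta)$ be a compact quantum group with Haar state $h$. All Hilbert spaces are finite dimensional, and $e_{ij}$ denote matrix units. In $B(H)\otimes C(\QG)$ we abbreviate $A\otimes 1$ to $A$ and $\Id\otimes a$ to $a$, and we write $h$ for $\id\otimes h$. Thus $h$ acts entrywise, and it commutes with every linear operation on the matrix part.

A {\em unitary representation} is a unitary $u=(u_{ij})\in B(H_u)\otimes C(\QG)$ with $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$. Intertwiners and tensor products are defined by
$$\Hom(u,w)=\{A\in B(H_u,H_w): Au=wA\},\qquad u\tp w=\sum_{i,j,k,l}e_{ij}\otimes e_{kl}\otimes u_{ij}w_{kl}.$$
For each class $\alpha\in\Irr(\QG)$ of irreducible unitary representations we fix a representative $u^\alpha$ on $H_\alpha$. We need the following standard facts; see \cite{Wo87} or \cite[Chapter 1]{NT13}. They are also part of the background assumed in \cite{LY20}.

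\begin{enumerate}
\item[(F1)] {\em Complete reducibility and Schur's lemma.} Every unitary representation can be written as $w=\sum_r s_r u^{\mu_r}s_r^*$, where $\mu_r\in\Irr(\QG)$ and the $s_r\in\Hom(u^{\mu_r},w)$ are isometries with mutually orthogonal ranges. The $s_r$ with $\mu_r=\mu$ span $\Hom(u^\mu,w)$. If the $\mu_r$ are distinct, we call $w$ {\em multiplicity-free}, and then the projections $s_rs_r^*$ form a basis of $\Hom(w,w)$.

\item[(F2)] {\em Schur orthogonality.} Each $\alpha$ has a positive invertible matrix $Q_\alpha$ with $\Tr(Q_\alpha)=\Tr(Q_\alpha^{-1})=d_\alpha$, the {\em quantum dimension}, and with the following property. If the orthonormal bases are chosen so that $Q_\alpha={\rm diag}(q^\alpha_i)$, as we always assume, then
\begin{equation}\label{eq-Schur}
    h\big((u^\alpha_{ij})^*u^\mu_{kl}\big)=\frac{\delta_{\alpha\mu}\delta_{ik}\delta_{jl}}{d_\alpha q^\alpha_i}.
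\end{equation}

\item[(F3)] {\em Conjugates.} The matrix $\overline{u^\alpha}=\big((q^\alpha_i/q^\alpha_j)^{1/2}(u^\alpha_{ij})^*\big)_{i,j}$ is an irreducible unitary representation on $\bar H_\alpha$. Its class is denoted by $\overline{\alpha}$, and $\alpha\mapsto\overline{\alpha}$ is an involution of $\Irr(\QG)$.

\item[(F4)] {\em Multiplicativity.} We have $(Q_\beta\otimes Q_\gamma)v=vQ_\alpha$ for every $v\in\Hom(u^\alpha,u^\beta\tp u^\gamma)$.
\end{enumerate}

We write $\beta\tp\gamma$ for $u^\beta\tp u^\gamma$ and $\overline{\alpha}\tp\beta$ for $\overline{u^\alpha}\tp u^\beta$. The {\em quantum trace} is $\Tr_{Q_\alpha}=\Tr(Q_\alpha\,\cdot)$, and $\QG$ is of {\em Kac type} if every $Q_\alpha$ is the identity. The {\em character} of $w$ and the {\em quantum character} of $\gamma\in\Irr(\QG)$ are
$$\chi_w=\sum_k w_{kk}\qquad\text{and}\qquad \psi_\gamma=\sum_k q^\gamma_k u^\gamma_{kk}.$$
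We put $\chi_\alpha=\chi_{u^\alpha}$. The definitions give $\chi_{u\tp w}=\chi_u\chi_w$ and $\chi_{\overline{\alpha}}=\chi_\alpha^*$.

\subsection{The weighted Choi-Jamio{\l}kowski matrix}

The {\em CJ-matrix} of a linear map $\Phi:B(H_\alpha)\to B(H_\beta)$ is $C_\Phi=\sum_{i,j}e_{ij}\otimes\Phi(e_{ij})$. We work with its weighted version
$$\wC_\Phi=(Q_\alpha^{-\frac12}\otimes\Id)\,C_\Phi\,(Q_\alpha^{-\frac12}\otimes\Id)=\sum_{i,j}e_{ij}\otimes\frac{\Phi(e_{ij})}{(q^\alpha_iq^\alpha_j)^{1/2}}.$$
Clearly $\Phi\mapsto\wC_\Phi$ is a linear bijection onto $B(\bar H_\alpha\otimes H_\beta)$. If $\Phi$ is completely positive (shortly, CP), then $\wC_\Phi\ge0$, because $\sum_{i,j}e_{ij}\otimes e_{ij}\ge 0$.

\section{Covariant maps and invariant operators}

From now on we fix $\alpha,\beta\in\Irr(\QG)$ and write $q_i=q_i^\alpha$.

\begin{defn}
A linear map $\Phi:B(H_\alpha)\to B(H_\beta)$ is {\em covariant} if
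$$(\Phi\otimes\id)\big(u^\alpha X(u^\alpha)^*\big)=u^\beta\,\Phi(X)\,(u^\beta)^*,\qquad X\in B(H_\alpha).$$
The space of covariant maps is ${\rm Cov}_\QG(\alpha,\beta)$. Its subsets of CP maps, unital CP maps and trace-preserving CP maps are ${\rm CPCov}_\QG(\alpha,\beta)$, ${\rm UCPCov}_\QG(\alpha,\beta)$ and ${\rm CPTPCov}_\QG(\alpha,\beta)$.
\end{defn}

The following criterion is from \cite[Theorem 3.5]{LY20}. Read block by block, it is a restatement of the definition.

\begin{prop}\label{prop-cov}
Let $U=\overline{\alpha}\tp\beta$. Then $\Phi$ is covariant if and only if $\wC_\Phi\in\Hom(U,U)$.
\end{prop}

\begin{proof}
The $(i,j)$ block of $U$ is $(q_i/q_j)^{1/2}(u^\alpha_{ij})^*u^\beta$. Hence the $(j,l)$ block of $U^*\wC_\Phi U$ is
$$(q_jq_l)^{-\frac12}\,(u^\beta)^*\Big[\sum_{i,k}\Phi(e_{ik})\otimes u^\alpha_{ij}(u^\alpha_{kl})^*\Big]u^\beta .$$
The bracket is $(\Phi\otimes\id)(u^\alpha e_{jl}(u^\alpha)^*)$, and the $(j,l)$ block of $\wC_\Phi$ is $(q_jq_l)^{-1/2}\Phi(e_{jl})$. So $U^*\wC_\Phi U=\wC_\Phi$ holds exactly when the covariance identity holds for every $X=e_{jl}$.
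\end{proof}

\section{An integral formula for Clebsch-Gordan maps and the classification}

\begin{defn}[{\cite[Definition 4.1]{LY20}}]
Let $\gamma\in\Irr(\QG)$, and let $v\in\Hom(u^\alpha,\beta\tp\gamma)$ be an isometry. The associated {\em CG-map} is
$$\CG_\gamma(X)=(\id\otimes\Tr_{Q_\gamma})(vXv^*),\qquad X\in B(H_\alpha).$$
\end{defn}

This map is CP, since $\Tr_{Q_\gamma}$ is a positive functional. If $\alpha$ occurs exactly once in $\beta\tp\gamma$, then $v$ is unique up to a phase by (F1), and the map does not depend on its choice.

We first put Schur orthogonality in the form of the usual projection formulas.

\begin{lem}\label{lem-proj}
Let $w=\sum_r s_ru^{\mu_r}s_r^*$ be a unitary representation, decomposed as in {\rm (F1)}, and let $\gamma\in\Irr(\QG)$.
\begin{enumerate}
\item We have $d_\alpha q_i\,h\big((u^\alpha_{ij})^*w\big)=\sum_{r:\,\mu_r=\alpha}s_re_{ij}s_r^*$.
\item The multiplicity of $\alpha$ in $w$ is $h(\chi_\alpha^*\chi_w)$.
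\item The orthogonal projection onto the sum of the copies of $\overline{\gamma}$ in $w$ is $d_\gamma\,h(w\psi_\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Applying \eqref{eq-Schur} to each entry, we get for every $\mu\in\Irr(\QG)$
$$h\big((u^\alpha_{ij})^*u^\mu\big)=\frac{\delta_{\alpha\mu}}{d_\alpha q_i}\,e_{ij}
\qquad\text{and}\qquad
h\big(\overline{u^\mu}\,\psi_\gamma\big)=\frac{\delta_{\mu\gamma}}{d_\gamma}\,\Id .$$
The first identity gives (1). The second gives (3), since by (F3) every irreducible summand of $w$ is unitarily equivalent to some $\overline{u^\mu}$. For (2), let $m$ be the multiplicity. The trace of (1) for $j=i$ gives $h((u^\alpha_{ii})^*\chi_w)=m/(d_\alpha q_i)$. Now sum over $i$ and use $\sum_i q_i^{-1}=d_\alpha$.
\end{proof}

We come to the main step. Formula \eqref{eq-Choi} below is \cite[Theorem 4.5]{LY20}, where the whole of $\overline{\alpha}\tp\beta$ is assumed to be multiplicity-free. Earlier special cases are \cite[Proposition 4.5]{AN14} and \cite[Theorem 3.3]{BCLY20}.

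\begin{thm}\label{thm-Choi}
Suppose that $\overline{\gamma}$ occurs exactly once in $\overline{\alpha}\tp\beta$, and let $p_{\overline{\gamma}}$ be the orthogonal projection onto this component. Then $\alpha$ occurs exactly once in $\beta\tp\gamma$, and
\begin{align}
\CG_\gamma(e_{ij})&=d_\alpha q_i\,h\big((u^\alpha_{ij})^*\,u^\beta\,\psi_\gamma\big),\label{eq-integral}\\
C_{\CG_\gamma}&=\frac{d_\alpha}{d_\gamma}\,(Q_\alpha^{\frac12}\otimes\Id)\,p_{\overline{\gamma}}\,(Q_\alpha^{\frac12}\otimes\Id).\label{eq-Choi}
\end{align}
\end{thm}

\begin{proof}
Write $\overline{\alpha}\tp\beta\cong\bigoplus_r\overline{\gamma_r}$ with $\gamma_r\in\Irr(\QG)$, so that $\chi_\alpha^*\chi_\beta=\sum_r\chi_{\gamma_r}^*$. By Lemma \ref{lem-proj} (2), the multiplicity of $\alpha$ in $\beta\tp\gamma$ is
$$h(\chi_\alpha^*\chi_\beta\chi_\gamma)=\sum_r h(\chi_{\gamma_r}^*\chi_\gamma)=1.$$
Hence Lemma \ref{lem-proj} (1) reads
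$$ve_{ij}v^*=d_\alpha q_i\,h\big((u^\alpha_{ij})^*(u^\beta\tp u^\gamma)\big).$$
Applying $\id\otimes\Tr_{Q_\gamma}$, which sends $u^\beta\tp u^\gamma$ to $u^\beta\psi_\gamma$, we obtain \eqref{eq-integral}. Now we group the first two factors in \eqref{eq-integral}. By (F3) and Lemma \ref{lem-proj} (3),
$$\wC_{\CG_\gamma}
=d_\alpha\sum_{i,j}e_{ij}\otimes h\big((q_i/q_j)^{\frac12}(u^\alpha_{ij})^*u^\beta\psi_\gamma\big)
=d_\alpha\,h\big((\overline{u^\alpha}\tp u^\beta)\psi_\gamma\big)
=\frac{d_\alpha}{d_\gamma}\,p_{\overline{\gamma}},$$
which is \eqref{eq-Choi}.
\end{proof}

The classification \cite[Theorem 4.6]{LY20} follows.

\begin{thm}\label{thm-main}
Let $\QG$ be a compact quantum group and $\alpha,\beta\in\Irr(\QG)$. Assume that $\overline{\alpha}\tp\beta\cong\bigoplus_{r=1}^n\overline{\gamma_r}$ with distinct $\gamma_r\in\Irr(\QG)$, and put $\Phi_r=\CG_{\gamma_r}$.
\begin{enumerate}
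\item The maps $\Phi_1,\dots,\Phi_n$ form a basis of ${\rm Cov}_\QG(\alpha,\beta)$.
\item ${\rm CPCov}_\QG(\alpha,\beta)=\{\sum_r a_r\Phi_r: a_1,\dots,a_n\ge0\}$.
\item The extreme points of ${\rm UCPCov}_\QG(\alpha,\beta)$ are $\frac{d_\beta}{d_\alpha}\Phi_1,\dots,\frac{d_\beta}{d_\alpha}\Phi_n$.
\item If $\QG$ is of Kac type, the extreme points of ${\rm CPTPCov}_\QG(\alpha,\beta)$ are $\Phi_1,\dots,\Phi_n$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition \ref{prop-cov} and (F1), the bijection $\Phi\mapsto\wC_\Phi$ carries ${\rm Cov}_\QG(\alpha,\beta)$ onto the space with basis $p_{\overline{\gamma_1}},\dots,p_{\overline{\gamma_n}}$. By Theorem \ref{thm-Choi} it carries $\Phi_r$ to a positive multiple of $p_{\overline{\gamma_r}}$. So the $\Phi_r$ are covariant and form a basis.

(2) Each $\Phi_r$ is CP. Conversely, if $\sum_r a_r\Phi_r$ is CP, then $\sum_r a_r\frac{d_\alpha}{d_{\gamma_r}}p_{\overline{\gamma_r}}\ge0$. The projections are mutually orthogonal, so every $a_r\ge0$.

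(3) Covariance at $X=\Id$ shows that $\Phi_r(\Id)$ commutes with $u^\beta$, so $\Phi_r(\Id)=c_r\Id$ for a scalar $c_r$. Let $v$ be the isometry defining $\Phi_r$. Applying $\Tr_{Q_\beta}$ and using (F4), we find
$$c_rd_\beta=\Tr\big((Q_\beta\otimes Q_{\gamma_r})vv^*\big)=\Tr(vQ_\alpha v^*)=d_\alpha.$$
Thus the maps $\frac{d_\beta}{d_\alpha}\Phi_r$ are unital, and by (2) their convex hull is ${\rm UCPCov}_\QG(\alpha,\beta)$. Being linearly independent, they are exactly its extreme points.

(4) Here $Q_{\gamma_r}=\Id$, so each $\Phi_r$ is trace-preserving. By (2) their convex hull is ${\rm CPTPCov}_\QG(\alpha,\beta)$, and we conclude as in (3).
\end{proof}

\begin{rem}\label{rem-compare}
Let us compare this proof with the earlier ones.
\begin{enumerate}
\item In \cite{LY20}, formula \eqref{eq-Choi} is reached in four stages. Covariance of the CG-map is checked directly. The weighted CJ-matrix is then expanded in the projections, with unknown coefficients. A computation in four tensor legs, based on two auxiliary invariance identities, removes all coefficients but one. A trace computation determines the last. The proof of Theorem \ref{thm-Choi} needs none of these stages, and it uses neither Proposition \ref{prop-cov} nor (F4). Covariance of the CG-maps comes out as a consequence.

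\item The diagrammatic route (see \cite[Theorem 3.3]{BCLY20}, and \cite[Section 4]{V22} for the general framework) bends $v$ into an intertwiner from $\overline{\gamma}$ to $\overline{\alpha}\tp\beta$. To obtain \eqref{eq-Choi} in this way one sets up duality morphisms, expresses the CJ-matrix through the bent intertwiner, and computes how bending changes the norm. In our proof no intertwiner is constructed from $v$, and $d_\alpha/d_\gamma$ is just the ratio of the constants in parts (1) and (3) of Lemma \ref{lem-proj}. On the other hand, \cite{V22} covers all finite dimensional $\QG$-$C^*$-algebras, which we do not treat.
\end{enumerate}
\end{rem}

\begin{rem}
In the Kac case, \eqref{eq-Choi} shows that $\Phi\mapsto C_\Phi/\dim H_\alpha$ sends $\Phi_r$ to the state $p_{\overline{\gamma_r}}/\dim H_{\gamma_r}$. Under the assumption of Theorem \ref{thm-main} it is therefore a bijection from the covariant channels onto all invariant states on $\bar H_\alpha\otimes H_\beta$. This is the channel-state duality of \cite[Remark 3.6]{LY20}.
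\end{rem}

\section{Adjoints of Clebsch-Gordan maps}

The adjoint of $\Phi$ is defined by $\Tr(\Phi^*(Y)X)=\Tr(Y\Phi(X))$. The integral formula also gives a direct proof of \cite[Theorem 5.4]{LY20}. Here we use one more standard fact: $h$ is a trace when $\QG$ is of Kac type \cite[Section 1.7]{NT13}.

\begin{cor}
If $\QG$ is of Kac type and $\overline{\gamma}$ occurs exactly once in $\overline{\alpha}\tp\beta$, then $(\CG_\gamma)^*=\frac{d_\alpha}{d_\beta}\Phi^{\beta\to\alpha}_{\overline{\gamma}}$.
\end{cor}

\begin{proof}
The multiplicity of $\gamma$ in $\overline{\beta}\tp\alpha$ is $h(\chi_\gamma^*\chi_\beta^*\chi_\alpha)=\overline{h(\chi_\alpha^*\chi_\beta\chi_\gamma)}=1$, so \eqref{eq-integral} applies to both maps. Moreover, $\psi_\gamma=\chi_\gamma$ and $\psi_{\overline{\gamma}}=\chi_\gamma^*$. Since $\Phi=\CG_\gamma$ preserves adjoints, we have
\begin{align*}
\Phi^*(e_{kl})_{ij}=\overline{\Phi(e_{ij})_{kl}}
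&=d_\alpha\,h\big(\chi_\gamma^*(u^\beta_{kl})^*u^\alpha_{ij}\big)\\
&=d_\alpha\,h\big((u^\beta_{kl})^*u^\alpha_{ij}\chi_\gamma^*\big)
=\frac{d_\alpha}{d_\beta}\,\Phi^{\beta\to\alpha}_{\overline{\gamma}}(e_{kl})_{ij}.\qedhere
\end{align*}
\end{proof}

\section{Examples}

The two maps below were computed in \cite[Section 6]{LY20} from explicit intertwiners. We recover them from Theorem \ref{thm-Choi}, which also gives an independent check of the constants.

\subsection{The permutation group $S_4$}

For a finite group $G$, formula \eqref{eq-integral} becomes
$$\CG_\gamma(X)=\frac{\dim H_\alpha}{|G|}\sum_{g\in G}\chi_\gamma(g)\,\Tr\big(Xu^\alpha(g)^*\big)\,u^\beta(g).$$
Let $G=S_4$, let $\alpha=\beta=V$ be the standard three dimensional representation, and let $\gamma=(2,2)$. Then $\chi_\gamma=3\cdot 1_K-1_{A_4}$, where $K$ is the normal Klein four-group. In a suitable basis $V|_K$ is diagonal, with three distinct characters, and $V|_{A_4}$ is irreducible. By orthogonality, the sum of $\Tr(XV(g)^*)V(g)$ is $4\,{\rm diag}(X)$ over $K$ and $4X$ over $A_4$. Therefore
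$$\Phi^{V\to V}_{(2,2)}(X)=\tfrac32\,{\rm diag}(X)-\tfrac12X.$$

\subsection{The quantum group $SU_q(2)$}

In the setting of Theorem \ref{thm-main} the projections $p_{\overline{\gamma_r}}$ add up to the identity, so \eqref{eq-Choi} gives
$$\sum_r d_{\gamma_r}\Phi_r(X)=d_\alpha\Tr_{Q_\alpha}(X)\,\Id.$$
For $SU_q(2)$ with $0<q<1$ we have $\overline{1}\tp1\cong0\oplus2$, where the labels $0,1,2$ are self-conjugate, $Q_1={\rm diag}(q^{-1},q)$ and $d_2=q^{-2}+1+q^2$. Since $\Phi^{1\to1}_0=\id$, we get
$$\Phi^{1\to1}_2(X)=\frac{(q^{-1}+q)\Tr_{Q_1}(X)\,\Id-X}{q^{-2}+1+q^2}.$$

\end{document}
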